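# Skew theta polynomials and the Anderson–Fulton identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Fulton proved an expansion identity for Schur-type determinants whose rows and columns carry different Chern series, and a one-sided analogue for pfaffians. These belong to the ordinary and the Lagrangian Grassmannian. We prove a two-sided identity that contains both and extends to the theta polynomials of all symplectic Grassmannians, with twisting and equivariant parameters. We deduce a raising operator formula for the type C double Schubert polynomial of every skew signed permutation, answering a question of Tamvakis. We also answer the question of Anderson and Fulton on the relation between their skew pfaffians and those of Józefiak–Pragacz and Nimmo.

## 1. Introduction and results

### 1.1. What was known

A *Chern series* is a power series $c=1+c_1u+c_2u^2+\cdots$ over a commutative ring $A$; we put $c_r=0$ for $r<0$. For $\kappa,\rho\in\mathbb Z^n$ and Chern series $a(1),\dots,a(n)$, $c$, $b(1),\dots,b(n)$, put
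$$S_{\kappa/\rho}(a\,c\,b)=\det\big((a(i)\,c\,b(j))_{\kappa_i-\rho_j+j-i}\big).$$
The main theorem of Anderson and Fulton [AF, Theorem 1.1] is
$$S_{\kappa/\rho}(a\,c\,b)=\sum_{\lambda,\mu}S_{\kappa/\lambda}(a)\,S_{\lambda/\mu}(c)\,S_{\mu/\rho}(b),\tag{1}$$
summed over weakly decreasing $\lambda,\mu$. Here $a$ is always attached to rows and $b$ to columns, and we leave vanishing terms in the sums. For pfaffians, twisted by a parameter $z$, they prove the one-sided identity [AF, Theorem 4.5]
$$\operatorname{Pf}_{\kappa/\nu}(a\,c)=\sum_\lambda \operatorname{Pf}_{\kappa/\lambda}(a)\operatorname{Pf}_{\lambda/\nu}(c).\tag{2}$$
They ask how their coefficients $\operatorname{Pf}_{\kappa/\lambda}$ are related to the skew pfaffians of [JP, N]. Iwao [Iw] treats Schur expansions of multi-Schur functions by free fermions. When all rows carry the same series and $z=0$, the Hall–Littlewood analogue is classical [M, III.5].

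For the other symplectic Grassmannians, determinants and pfaffians are replaced by the theta polynomials of Buch, Kresch and Tamvakis [BKT]. Their double versions appear in [IM, TW], and versions with row-dependent series give classes of degeneracy loci [AF2]. They are defined by raising operators that *depend on the indexing partition*.

In the skew case, the best results I know are Tamvakis's tableau formulas [T1, T2]. In [T2, §3.2] he states as an open question the problem of finding raising operator formulas in the skew case. I know of no analogue of (1) or (2) for theta polynomials with arbitrary row series.

### 1.2. The main theorem

Fix $t,z\in A$, and let $\Phi=\{(i,j):1\le i<j\le n\}$. For $D\subset\Phi$ let $d_j(D)=\#\{i:(i,j)\in D\}$. A *label* is a triple consisting of an element of $\mathbb Z^n$, a subset of $\Phi$, and $n$ Chern series. For labels $\alpha=(\kappa,D,a)$ and $\beta=(\rho,E,b)$ define
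$$\langle\alpha|c|\beta\rangle=\frac{\prod_{(i,j)\in E}(1-tL_{ij}+zU_j)}{\prod_{(i,j)\in D}(1-tR_{ij}+zT_j)}\;S_{\kappa/\rho}(a\,c\,b).$$
The operators act only on $\kappa$ and $\rho$. With $\varepsilon_i$ the unit vectors,
$$R_{ij}\kappa=\kappa+\varepsilon_i-\varepsilon_j,\quad T_j\kappa=\kappa-\varepsilon_j,\quad L_{ij}\rho=\rho-\varepsilon_i+\varepsilon_j,\quad U_j\rho=\rho+\varepsilon_j.$$
Denominators are expanded as geometric series, and only finitely many terms are nonzero (§2). We use two families of labels.

**Hall–Littlewood labels.** A weakly decreasing $\lambda\in\mathbb Z^n$ stands for $(\lambda,\Phi,1)$ in the left slot, and for $(\lambda,\{(i,j):\lambda_i>\lambda_j\},1)$ in the right slot.

**Theta labels.** Write $\bar m=-1-m$ for $m\in\mathbb Z$. A *parameter sequence* is a sequence $\eta=(\eta_m)_{m\in\mathbb Z}$ in $A$ with $\eta_m+\eta_{\bar m}=z$. Define Chern series $e_m^\eta$, for $m\in\mathbb Z$, by $e^\eta_0=1$ and $e^\eta_{m+1}=(1+\eta_mu)e^\eta_m$.

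For $k\in\mathbb Z$, a weakly decreasing $\lambda\in\mathbb Z^n$ is *$k$-strict* if no entry greater than $k$ is repeated. Put
$$D_k(\lambda)=\{(i,j)\in\Phi:\lambda_i+\lambda_j>2k+j-i\},\qquad p_j(\lambda)=\lambda_j-k-j+d_j(D_k(\lambda)).$$
The *$(k,\eta)$-labels* of $\lambda$ are $(\lambda,D_k(\lambda),(e^\eta_{p_j})_j)$ in the left slot and $(\lambda,D_k(\lambda),(1/e^\eta_{p_j+1})_j)$ in the right slot.

**Levels.** Put $\bar u=-u/(1+zu)$. Call $h\in A((u))$ *$k$-bounded* if $(u\bar u)^{-k}h\in A[u^{-1}]$. For $z=0$ this says that $h$ has no terms of degree greater than $2k$.

- A Chern series $c$ has *level $\le l$* if $c(u)c(\bar u)$ is $l$-bounded. For $z=0$ these are the usual relations in the ring of theta polynomials [BKT].
- A label $(\rho,E,b)$ has *level $\le k$* if $\hat b_i(u)\hat b_j(\bar u)$ is $k$-bounded for all $(i,j)\in\Phi\setminus E$, where $\hat b_j=u^{\rho_j+d_j(E)-j+1}b(j)$. This is no condition when $E=\Phi$.

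**Theorem 1.** *The identity*
$$\langle\alpha|c|\beta\rangle=\sum_{\lambda,\mu}\langle\alpha|1|\lambda\rangle\,\langle\lambda|c|\mu\rangle\,\langle\mu|1|\beta\rangle\tag{3}$$
*holds, with finitely many nonzero terms, in each of the following situations.*

**(A)** *All of $t,z,\alpha,\beta,c$ are arbitrary. The sequences $\lambda,\mu$ run over all weakly decreasing sequences, with their Hall–Littlewood labels.*

**(B)** *We have $t=-1$, and $2$ is not a zero divisor in $A$. The label $\beta$ has level $\le k$ and the series $c$ has level $\le l$, while $z$, $\alpha$ and the parameter sequences $\xi,\eta$ are arbitrary. The sequence $\mu$ runs over $k$-strict sequences with their $(k,\xi)$-labels, and $\lambda$ runs over $(k+l)$-strict sequences with their $(k+l,\eta)$-labels.*

For $t=z=0$, part (A) is (1). For $t=-1$, $D=\Phi$ and $\beta=\nu$, it is (2), as we check in §3.

Part (B) is the principal new result. Here is its simplest case. Let $z=0$, let $c$ have level $\le k$, and let $\Theta_\lambda(c)=\prod_{D_k(\lambda)}(1+R_{ij})^{-1}S_{\lambda/0}(c)$ be the theta polynomial. For **every** $\kappa$, $D$ and $a(1),\dots,a(n)$,
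$$\frac{1}{\prod_D(1+R_{ij})}S_{\kappa/0}(a\,c)=\sum_\lambda\left(\frac{\prod_{D_k(\lambda)}(1+L_{ij})}{\prod_D(1+R_{ij})}S_{\kappa/\lambda}(a)\right)\Theta_\lambda(c),\tag{4}$$
summed over $k$-strict partitions with at most $n$ parts. Thus every theta polynomial with row-dependent series has an explicit expansion in the Schubert basis.

### 1.3. Two applications

Let $\Gamma$ be the ring of Schur $Q$-functions, and let $c=\sum_r Q_ru^r$. Let $\mathfrak C_w\in\Gamma[x,y]$ be the type C double Schubert polynomial of a signed permutation $w$ [IMN], normalized as in §5. Let $w_\lambda$ be the $k$-Grassmannian element of shape $\lambda$. Following [T1], an element is *skew* if it has the form $w_\lambda w_\mu^{-1}$ and has length $|\lambda|-|\mu|$. For $m\ge0$ put
$$\mathsf e_m(x)=\prod_{i=1}^m(1+x_iu),\qquad \mathsf e_{-m}(x)=\prod_{i=1}^m(1-x_iu)^{-1}.$$

**Theorem 2.** *Let $k\ge0$, and let $\lambda,\mu$ be $k$-strict partitions. Pad them with zeros to a common length $n$ with $n+2k\ge\lambda_1,\mu_1$. Put $w=w_\lambda w_\mu^{-1}$, $a(i)=\mathsf e_{p_i(\lambda)}(y)$ and $b(j)=\mathsf e_{-1-p_j(\mu)}(x)$. Then*
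$$\frac{\prod_{(i,j)\in D_k(\mu)}(1+L_{ij})}{\prod_{(i,j)\in D_k(\lambda)}(1+R_{ij})}\,S_{\lambda/\mu}(a\,c\,b)=\begin{cases}\mathfrak C_w&\text{if }\ell(w)=|\lambda|-|\mu|,\\0&\text{otherwise.}\end{cases}$$

This answers Tamvakis's question for theta polynomials. It is the type C counterpart of the determinantal formula for 321-avoiding permutations that motivated (1). The case $\mu=0$ is the Giambelli formula of [IM, TW].

**Theorem 3.** *Let $\mu\in\mathbb Z^n$ be a partition in which $r$ occurs $m_r$ times, zeros included. Let $r_1<\dots<r_h$ be the values with $m_r$ odd. Let $M=(a(i)_{\kappa_i-r_j})$, an $n\times h$ matrix. Let $B^{(r)}$ be the alternating matrix whose entries for $i<j$ are the two-row polynomials $\operatorname{Pf}_{\kappa_i-r,\kappa_j-r}(a(i),a(j))$ of [AF]. Then*
$$\operatorname{Pf}_{\kappa/\mu}(a)=\Big[\prod_r\zeta_r^{\lfloor m_r/2\rfloor}\Big]\operatorname{Pf}\begin{pmatrix}\sum_r\zeta_rB^{(r)}&M\\-M^T&0\end{pmatrix},$$
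*where the brackets denote a coefficient. If the nonzero parts of $\mu$ are distinct, this is the single pfaffian with upper left block $B^{(0)}$.*

For $z=0$, all $a(i)=\sum Q_ru^r$, and $\kappa$ a strict partition of length $n$, the last pfaffian is exactly the Józefiak–Pragacz–Nimmo pfaffian for $Q_{\kappa/\mu}$.

**Sources of ideas.** We construct explicit dual bases in a space of symmetric series. In case (A) with $z=0$, the duality is the classical Hall–Littlewood orthogonality. In case (B) it is an algebraic form of Poincaré duality, and the dual basis is suggested by Gysin formulas for isotropic Kempf–Laksov bundles [D]. The condition in §4.3 is a variant of Pragacz's cancellation property for $Q$-functions. Section 5 uses divided differences in the manner of [IM, TW]. Beyond classical facts, the proofs use only the existence theorem for $\mathfrak C_w$ from [IMN].

## 2. Generating functions

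Let $\mathcal S$ be the ring of symmetric elements of $A[[u_1,\dots,u_n]][(u_1\cdots u_n)^{-1}]$. Let $\mathcal S_m$ consist of those in which all exponents are at least $m$. The *order* of a series is its lowest total degree. A sum *converges* if its terms lie in one $\mathcal S_m$ and only finitely many have order below any given bound. Put
$$X_i=u_i^{-1},\qquad \Delta=\prod_{i<j}(X_j-X_i),\qquad K=\prod_{i<j}(1-u_j/u_i)=\Delta\prod_ju_j^{j-1},$$
$$g_{ij}=1-tu_j/u_i+zu_j,\qquad C=\prod_ic(u_i).$$
For labels $\alpha=(\kappa,D,a)$ and $\beta=(\rho,E,b)$, and for $F\in\mathcal S$, define
$$\phi_\alpha(F)=[u^\kappa]\;\frac{K\prod_ia(i)(u_i)}{\prod_Dg_{ij}}\,F,\qquad P_\beta=\sum_{\pi\in S_n}\pi\left(\frac{u^\rho\prod_jb(j)(u_j)\prod_Eg_{ij}}{K}\right).$$

The factor multiplying $F$ is expanded as a power series in $u_1,u_2/u_1,\dots,u_n/u_{n-1}$. The series $F$ is a monomial times such a power series, so the coefficient is a finite sum. The functional $\phi_\alpha$ kills series of order greater than $|\kappa|$, and hence commutes with convergent sums. Also $P_\beta\in\mathcal S$, since it is an alternating sum divided by $\Delta$. We have
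$$\langle\alpha|c|\beta\rangle=\phi_\alpha(CP_\beta).\tag{5}$$
Indeed, for $D=E=\emptyset$ this follows from $KP_\beta=\det\big(u_i^{\rho_j-j+i}b(j)(u_i)\big)$. In general, a factor $u_j/u_i$ or $u_j$ acts as $R_{ij}$ or $T_j$ when inserted in $\phi_\alpha$, and as $L_{ij}$ or $U_j$ when it multiplies $u^\rho$.

The *leading exponent* of a nonzero $F\in\mathcal S$ is the lexicographically largest exponent among its terms of lowest degree. It is weakly decreasing.

**Lemma 4.** *Let $I$ be a set of weakly decreasing sequences. Give each $\lambda\in I$ a left and a right label with first component $\lambda$, defining $\phi_\lambda$ and $P_\lambda$. Let $\mathcal W\subset\mathcal S$ be a submodule that is closed under convergent sums and contains all $P_\lambda$. Suppose that*

1. *$\phi_\lambda(P_\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in I$;*
2. *the leading exponent of every nonzero element of $\mathcal W$ lies in $I$.*

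*Then every $F\in\mathcal W$ has the convergent expansion $F=\sum_{\lambda\in I}\phi_\lambda(F)P_\lambda$.*

*Proof.* Let $F\in\mathcal S_m$. The factor multiplying $F$ in $\phi_\lambda$ has no negative powers of $u_n$, so $\phi_\lambda(F)=0$ unless $\lambda_n\ge m$.

The fraction $\prod_Eg_{ij}/K$ is a polynomial of order at least $\binom n2$ divided by $\prod_{i<j}(u_i-u_j)$. So $P_\lambda$ lies in $\mathcal S_{\lambda_n}$ and has order at least $|\lambda|$. The sum therefore converges.

The difference $F'=F-\sum\phi_\lambda(F)P_\lambda$ lies in $\mathcal W$ and is killed by every $\phi_\lambda$. Suppose $F'\ne0$, with leading exponent $\lambda\in I$. The factor multiplying $F'$ in $\phi_\lambda$ has constant term $1$. Each of its other monomials has positive degree, or has degree zero and lexicographically negative exponent. Thus $\phi_\lambda(F')=[u^\lambda]F'\ne0$, a contradiction. ∎

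To prove (3), it suffices to apply such an expansion to $P_\beta$ and then to each $CP_\mu$. This gives
$$\phi_\alpha(CP_\beta)=\sum_{\lambda,\mu}\phi_\alpha(P_\lambda)\,\phi_\lambda(CP_\mu)\,\phi_\mu(P_\beta),\tag{6}$$
which is (3) by (5). If $P_\beta\in\mathcal S_m$, a nonzero term has $\lambda_n\ge\mu_n\ge m$ and $|\mu|\le|\lambda|\le|\kappa|$. So the sum is finite.

## 3. Proofs of Theorem 1(A) and Theorem 3

Use the Hall–Littlewood labels, and put $h_{ij}=u_i-tu_j+zu_iu_j$. The Vandermonde formula gives $\sum_\pi\pi(1/K)=1$ in any number of variables. Summing first over the stabilizer of $\mu$ therefore gives
$$P_\mu=\sum_\nu u^\nu\prod_{i,j:\ \nu_i>\nu_j}\frac{h_{ij}}{u_i-u_j},$$
where $\nu$ runs over the distinct rearrangements of $\mu$. Consequently
$$\phi_{(\kappa,\Phi,a)}(P_\mu)=\sum_\nu[u^{\kappa-\nu}]\prod_ia(i)(u_i)\prod_{i<j}\omega_{ij},\qquad
\omega_{ij}=\begin{cases}1&\nu_i>\nu_j,\\(u_i-u_j)/h_{ij}&\nu_i=\nu_j,\\-h_{ji}/h_{ij}&\nu_i<\nu_j.\end{cases}\tag{7}$$
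Each $\omega_{ij}$ is a power series in $u_j$ and $u_j/u_i$.

*Proof of Theorem 1(A).* In (7), take $a=1$ and $\kappa=\lambda$ weakly decreasing. Suppose that the term of $\nu$ is nonzero, and fix $i$.

Let $h\le i$ be the first index at which $\min(\nu_1,\dots,\nu_i)$ is attained. Then $\omega_{h'h}=1$ for all $h'<h$. So the product has no positive power of $u_h$, and $\lambda_h\le\nu_h$.

Let $j\ge i$ be the last index at which $\max(\nu_i,\dots,\nu_n)$ is attained. In the same way, the product has no negative power of $u_j$, and $\lambda_j\ge\nu_j$. Hence
$$\nu_i\le\nu_j\le\lambda_j\le\lambda_i\le\lambda_h\le\nu_h\le\nu_i.$$
So $\nu=\lambda$, and therefore $\lambda=\mu$. The term is then the constant term of $\prod\omega_{ij}$, which is $1$. Thus $\phi_\lambda(P_\mu)=\delta_{\lambda\mu}$. Lemma 4 applies with $\mathcal W=\mathcal S$, and (6) follows. ∎

**Recovering (2).** Let $t=-1$. The last two values of $\omega_{ij}$ become $(X_j-X_i)/(X_i+X_j+z)$ and $-1$. Expanding the geometric series shows that the two-row polynomial of [AF] is
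$$\operatorname{Pf}_{p,q}(a,b)=[u_1^pu_2^q]\;\frac{X_2-X_1}{X_1+X_2+z}\,a(u_1)b(u_2).$$
Apply Schur's pfaffian identity [M, III.8] to the variables $X_i+z/2$, working first over $\mathbb Q[z]$. It shows that each block $\{i:\nu_i=r\}$ in (7) contributes the pseudo-pfaffian of [AF] with indices $\kappa_i-r$ and series $a(i)$. So (7) is the sum over $\nu$ of the products of these pseudo-pfaffians, with sign $(-1)^{\#\{i<j:\nu_i<\nu_j\}}$. This is the definition of $\operatorname{Pf}_{\kappa/\mu}(a)$, with signs counted by adjacent transpositions. Since $\langle\mu|1|\nu\rangle=\delta_{\mu\nu}$ for partitions $\mu,\nu$, identity (2) is a case of (3).

*Proof of Theorem 3.* The claim is a polynomial identity, so we may assume $\mathbb Q\subset A$. In the exterior algebra on $\varepsilon_1,\dots,\varepsilon_{n+h}$ put
$$\theta_r=\sum_{i\le n}a(i)_{\kappa_i-r}\,\varepsilon_i,\qquad \Omega_r=\sum_{i<j\le n}B^{(r)}_{ij}\varepsilon_i\varepsilon_j.$$
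The pseudo-pfaffian of a block $J$ with value $r$ is the coefficient of $\prod_{i\in J}\varepsilon_i$ in $\Omega_r^s/s!$ if $|J|=2s$, and in $\theta_r\Omega_r^s/s!$ if $|J|=2s+1$. Hence $\operatorname{Pf}_{\kappa/\mu}(a)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n\prod_r\zeta_r^{\lfloor m_r/2\rfloor}$ in
$$\theta_{r_h}\cdots\theta_{r_1}\exp\Big(\sum_r\zeta_r\Omega_r\Big).$$
The block pfaffian is the coefficient of $\varepsilon_1\cdots\varepsilon_{n+h}$ in $\exp(\sum_r\zeta_r\Omega_r+\sum_j\theta_{r_j}\varepsilon_{n+j})$. The formula now follows from
$$\prod_j(\theta_{r_j}\varepsilon_{n+j})=\theta_{r_h}\cdots\theta_{r_1}\,\varepsilon_{n+1}\cdots\varepsilon_{n+h}.$$
The last assertion holds because the block pfaffian is homogeneous of degree $(n-h)/2$ in the $\zeta_r$. ∎

## 4. Proof of Theorem 1(B)

From now on $t=-1$.

### 4.1. Index sequences

Call $p\in\mathbb Z^n$ *admissible* if it is strictly decreasing and $p_i+p_j\ne-1$ for all $i,j$. Put
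$$D(p)=\{(i,j)\in\Phi:p_i+p_j\ge0\},\qquad \ell(p)=\sum_jp_j-\#D(p).$$
We order sequences componentwise. The next lemma is the standard indexing of Schubert cells of symplectic Grassmannians. We include a proof.

**Lemma 5.** *(a) The map $\lambda\mapsto p(\lambda)$ is a bijection from $k$-strict sequences to admissible sequences, and $D(p(\lambda))=D_k(\lambda)$. In particular $|\lambda|-\ell(p(\lambda))$ does not depend on $\lambda$.*

*(b) If $p\le q$ are distinct admissible sequences, then $\ell(p)<\ell(q)$.*

*Proof.* (a) Let $p$ be admissible, with $s$ nonnegative entries. Put $d_j=d_j(D(p))$ and $\lambda_j=p_j+k+j-d_j$. For $j\le s$ we get $\lambda_j=p_j+k+1$.

For $j>s$, let $p_j$ be the $\tau_j$-th largest negative integer outside $\{\bar p_1,\dots,\bar p_s\}$. Then $\tau_j=-p_j-(s-d_j)$, so $\lambda_j=k+(j-s)-\tau_j$. The data $p_1>\dots>p_s\ge0$ and $0<\tau_{s+1}<\dots<\tau_n$ are arbitrary. Hence $p\mapsto\lambda$ is a bijection onto the $k$-strict sequences.

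It remains to show $D_k(\lambda)=D(p)$. Both sets contain all pairs with $j\le s$ and no pair with $i>s$. For $i\le s<j$,
$$\lambda_i+\lambda_j-2k-j+i=p_i+p_j+1+i-d_j.$$
If $(i,j)\in D(p)$, then $i\le d_j$ and $p_i+p_j\ge d_j-i$, so this number is positive. Otherwise $i>d_j$ and $p_i+p_j\le-2-(i-d_j-1)$, so it is at most $0$.

(b) Extend $\ell$ to all strictly decreasing sequences by counting each pair with sum $-1$ as half an element of $D(p)$. We can pass from $p$ to $q$ through strictly decreasing sequences by raising one entry by $1$ at a time, first entries first. A step raises $\sum p_j$ by $1$. It raises $\#D$ by $\frac12$ for each affected pair whose sum was $-2$ or $-1$, and there is at most one pair of each kind. So $\ell$ never decreases. It increases at the first step, because $p$ is admissible. ∎

Put $X=1/u$, $f_m=X^me_m^\eta$ and $v_m=1/f_{m+1}$. Thus $f_0=1$ and $f_{m+1}=(X+\eta_m)f_m$. Write $Z_D=\prod_D(X_i+X_j+z)$ and $\operatorname{Alt}=\sum_\pi\operatorname{sgn}(\pi)\pi$. Since $g_{ij}=u_j(X_i+X_j+z)$, every label $\beta=(\rho,E,b)$ satisfies
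$$\Delta P_\beta=\operatorname{Alt}\Big(Z_E\prod_j\hat b_j(u_j)\Big).\tag{8}$$
For admissible $p$ define
$$\psi_p(F)=[u_1\cdots u_n]\;\frac{\Delta F\prod_jf_{p_j}(X_j)}{Z_{D(p)}},\qquad V_p=\frac1\Delta\operatorname{Alt}\Big(Z_{D(p)}\prod_jv_{p_j}(X_j)\Big).$$
For the $(k,\eta)$-labels of $\lambda$, and $p=p(\lambda)$, the definitions give
$$\phi_\lambda(F)=\psi_p\big((X_1\cdots X_n)^kF\big),\qquad P_\lambda=(X_1\cdots X_n)^{-k}V_p.\tag{9}$$

### 4.2. Duality

**Proposition 6.** *For admissible $p,q$ we have $\psi_p(V_q)=\delta_{pq}$.*

*Proof.* The left side is a universal polynomial in $z,\eta_0,\eta_1,\dots$, homogeneous of degree $\ell(p)-\ell(q)$. We compute it for complex parameters with all $\eta_m$, $m\in\mathbb Z$, distinct.

Choose $N>\max(p_1,q_1)$ and form the polynomial
$$G=\Delta V_q\prod_jf_N(X_j)=\sum_r\operatorname{sgn}(r)\,Z_{D(r)}\prod_j\prod_{r_j<h<N}(X_j+\eta_h).\tag{10}$$
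Here $r$ runs over the rearrangements of $q$, and $D(r)$ is defined by the same formula as $D(p)$. The polynomial $G$ has two vanishing properties.

(i) It vanishes when two variables are equal, since it is alternating.

(ii) It vanishes when $X_i=-\eta_m$ and $X_j=-\eta_{\bar m}$, for $i\neq j$ and $m,\bar m<N$. Indeed, a term with $r_i+r_j\ge0$ contains the factor $X_i+X_j+z=0$. In every other term $r_i+r_j\le-2<m+\bar m$. So $r_i<m$ or $r_j<\bar m$, and one of the last factors in (10) vanishes.

Our expansions converge on circles with $1\ll|X_1|\ll\dots\ll|X_n|$. Integrating over these circles,
$$\psi_p(V_q)=\oint\!\cdots\!\oint\frac{G}{Z_{D(p)}\prod_j\prod_{p_j\le h<N}(X_j+\eta_h)}\prod_j\frac{dX_j}{2\pi\sqrt{-1}}.$$
Integrate in the order $X_1,X_2,\dots$. We claim that the only poles met at step $j$ are simple poles at $X_j=-\eta_{m_j}$, with $p_j\le m_j<N$.

Suppose such residues have been taken for all $i<j$. By (i), we may assume the $m_i$ are distinct. The factors of $Z_{D(p)}$ involving $X_j$ and a later variable have their zeros outside the contour.

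A factor with $i<j$ has become $X_j+\eta_{\bar m_i}$. Since $p_i+p_j\ge0$, we have $\bar m_i\le\bar p_i<p_j<N$. These factors are pairwise distinct, and by (ii) each divides the specialization of $G$. They therefore cancel, which proves the claim.

We obtain
$$\psi_p(V_q)=\sum_m\frac{G(-\eta_{m_1},\dots,-\eta_{m_n})}{Z_{D(p)}(-\eta_{m_1},\dots,-\eta_{m_n})\ \prod_j\prod_{p_j\le h<N,\ h\ne m_j}(\eta_h-\eta_{m_j})},$$
summed over sequences $m$ with distinct entries and $p_j\le m_j<N$. The term $r$ of (10) vanishes at such a point unless $m\le r$. Moreover, $p\le r$ implies $p\le q$. There are now three cases.

- If $p\not\le q$, the sum is $0$.
- If $p=q$, only $m=r=p$ contributes. Its numerator and denominator agree, so the sum is $1$.
- If $p\le q$ and $p\ne q$, the polynomial $\psi_p(V_q)$ has negative degree by Lemma 5(b), so it is $0$. ∎

### 4.3. Completeness

For $F\in\mathcal S$ put $F^\flat=F(u,\bar u,u_3,\dots,u_n)$, and use the same notation for nonsymmetric series. Then $F^\flat$ lies in
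$$\mathcal B=A((u))[[u_3,\dots,u_n]][(u_3\cdots u_n)^{-1}].$$
Let $\mathcal B_0\subset\mathcal B$ be the subring of series with coefficients in $A[X]$. Put $\bar X=1/\bar u=-X-z$, and define
$$\mathcal W_k=\{F\in\mathcal S:(X\bar X)^kF^\flat\in\mathcal B_0\}.$$
For $n=1$ put $\mathcal W_k=\mathcal S$. The condition is the vanishing of certain coefficients, so $\mathcal W_k$ is closed under convergent sums. If $c$ has level $\le l$, then $C\,\mathcal W_k\subset\mathcal W_{k+l}$.

**Lemma 7.** *(a) If $\beta$ has level $\le k$, then $P_\beta\in\mathcal W_k$.*

*(b) The right $(k,\eta)$-label of a $k$-strict sequence has level $\le k$.*

*(c) The leading exponent of a nonzero element of $\mathcal W_k$ is $k$-strict.*

*Proof.* We may assume $n\ge2$.

(a) The involution $u\mapsto\bar u$ preserves $A[X]$, so the level condition is symmetric in $i$ and $j$. Apply $\flat$ to (8) and multiply by $(X\bar X)^k$. Terms containing the factor $X_1+X_2+z$ vanish. Every other term lies in $\mathcal B_0$, by the level condition.

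Pair the terms that differ by exchanging $u_1$ and $u_2$. The result has the form $H(X)-H(\bar X)$ with $H\in\mathcal B_0$, so it is divisible by $\bar X-X$ in $\mathcal B_0$. Now
$$\Delta^\flat=(\bar X-X)\prod_{j\ge3}(X_j-X)(X_j-\bar X)\prod_{3\le i<j}(X_j-X_i).$$
The first factor, $-2X-z$, is not a zero divisor in $\mathcal B$, because $2$ is not one in $A$. So it can be cancelled. The factors $X_j-X$ and $X_j-\bar X$ are units of $\mathcal B_0$. Multiplication by each remaining factor is injective on $\mathcal B/\mathcal B_0$, since $u_i-u_j$ acts injectively on series with coefficients in any module. Hence $(X\bar X)^kP_\beta^\flat\in\mathcal B_0$.

(b) Here $\hat b_j=u^kv_{p_j}$. From $\bar X+\eta_m=-(X+\eta_{\bar m})$ we get $f_m(\bar X)=(-1)^m/f_{-m}(X)$. Thus
$$v_{p_i}(X)\,v_{p_j}(\bar X)=\pm f_{-p_j-1}(X)/f_{p_i+1}(X).$$
This is a polynomial when $p_i+p_j\le-2$, that is, when $(i,j)\notin D(p)$.

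(c) Let $F$ have lowest homogeneous part $F_0$ and leading exponent $\lambda$. Suppose $\lambda_i=\lambda_{i+1}=r>k$. By symmetry we may make the substitution $\flat$ in positions $i,i+1$. The part of degree $|\lambda|-2k$ of $(X\bar X)^kF^\flat$ is then $\pm u^{-2k}F_0(\dots,u,-u,\dots)$.

For $m\ne0$ the exponent $\lambda+m(\varepsilon_i-\varepsilon_{i+1})$ does not occur in $F_0$, by symmetry and the maximality of $\lambda$. So the coefficient of $u^{2r-2k}\prod_{j\ne i,i+1}u_j^{\lambda_j}$ is $\pm[u^\lambda]F\ne0$. Since $2r-2k>0$, this contradicts $F\in\mathcal W_k$. ∎

By (9), Proposition 6 and Lemma 7, the hypotheses of Lemma 4 hold. So for every $k$ and every parameter sequence,
$$F=\sum_{\lambda\ k\text{-strict}}\phi_\lambda(F)\,P_\lambda\qquad(F\in\mathcal W_k).\tag{11}$$
In Theorem 1(B) we have $P_\beta\in\mathcal W_k$ and $CP_\mu\in\mathcal W_{k+l}$. Apply (11) to the first with parameters $\xi$, and to the second with parameters $\eta$. This gives (6) and completes the proof of Theorem 1. ∎

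Formula (4) is obtained by applying $\phi_{(\kappa,D,a)}$ to (11), with $F=C$ and $z=\eta=0$.

## 5. Proof of Theorem 2

Let $z=0$, $A=\Gamma[x_1,x_2,\dots,y_1,y_2,\dots]$ and $c=\sum Q_ru^r$. Then $c(u)c(-u)=1$.

For $i\ge1$, let $s_i^x$ exchange $x_i$ and $x_{i+1}$. Let $s_0^x$ send $x_1$ to $-x_1$ and $c$ to $c\,(1+x_1u)/(1-x_1u)$. Put
$$\partial_i^x=\frac{1-s_i^x}{x_i-x_{i+1}}\quad(i\ge1),\qquad \partial_0^x=\frac{1-s_0^x}{-2x_1},$$
and define $s_i^y$ and $\partial_i^y$ in the same way.

Let $W=\langle s_0,s_1,\dots\rangle$ be the group of signed permutations. We use the following result [IMN, Theorem 1.1], in which the variables $z,t$ are our $x,-y$. There are elements $\mathfrak C_w\in A$, homogeneous of degree $\ell(w)$, with $\mathfrak C_1=1$, such that

- $\partial_i^x\mathfrak C_w=\mathfrak C_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and it is $0$ otherwise;
- $\partial_i^y\mathfrak C_w=\mathfrak C_{s_iw}$ if $\ell(s_iw)<\ell(w)$, and it is $0$ otherwise.

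An element of $A$ killed by all these operators is constant. Indeed, it is symmetric in the $x_i$ and in the $y_i$ and involves only finitely many of them, so it lies in $\Gamma$. On $\Gamma$, the operator $s_0^x$ adjoins the variable $x_1$ to a symmetric function, and this fixes only constants.

### 5.1. The action on admissible sequences

Let $s_i$ act on $\mathbb Z$ by exchanging $i-1\leftrightarrow i$ and $-i-1\leftrightarrow-i$. For $i=0$ this is a single transposition. This is the usual action on signed integers, after renaming $m>0$ as $-m$ and $m<0$ as $-m-1$. It commutes with $m\mapsto\bar m$, so $W$ acts on admissible sequences, regarded as sets.

For admissible $q$, the intersection $q\cap\{i-1,i,-i-1,-i\}$ is of one of three types.

- **(+)** It is a nonempty subset of $\{i-1,-i-1\}$. Then $s_iq>q$.
- **(−)** It is a nonempty subset of $\{i,-i\}$. Then $s_iq<q$.
- **(0)** It is empty, or it is $\{r,r+1\}$ with $r\in\{i-1,-i-1\}$. Then $s_iq=q$.

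In type (+), if one entry moves then $D(s_iq)=D(q)$, because no pair in $q$ has sum $-1$. If two entries move, then $D(s_iq)$ is $D(q)$ together with that pair. In both cases $\ell(s_iq)=\ell(q)+1$.

It follows that $\ell(wq)-\ell(q)\le\ell(w)$ for all $w$. Write $q\xrightarrow{w}p$ if $wq=p$ and $\ell(w)=\ell(p)-\ell(q)$.

Fix $k\ge0$, and put $N=n+k$ and $W_N=\langle s_0,\dots,s_{N-1}\rangle$. Let $o=(-k-1,\dots,-N)$. Its stabilizer in $W_N$ is the parabolic subgroup generated by the $s_i$ with $i\ne k$.

Any other admissible $p\subset[-N,N-1]$ has an entry $m>-N$ with $m-1\notin p$, and is lowered by $s_{|m|}$. Hence $p\in W_No$, and the unique shortest $w_p\in W_N$ with $w_po=p$ has length $\ell(p)-\ell(o)$. These minimal coset representatives are the $k$-Grassmannian elements of $W_N$. The corresponding $\lambda$ are the $k$-strict partitions with $\lambda_1\le n+2k$, and $w_{p(\lambda)}=w_\lambda$ is the usual indexing [BKT, TW].

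For admissible $p,q\subset[-N,N-1]$ we claim that
$$q\xrightarrow{w}p\iff w=w_pw_q^{-1}\ \text{ and }\ \ell(w)=\ell(p)-\ell(q).\tag{12}$$
The implication from right to left is clear. Conversely, let $q\xrightarrow{w}p$. Each letter of a reduced word for $w$ then makes a step of type (+). All intermediate sequences lie between $q$ and $p$, so $w\in W_N$. The element $ww_q$ carries $o$ to $p$ and has length at most $\ell(w_p)$. It therefore equals $w_p$.

### 5.2. Divided differences

**Lemma 8.** *Fix $i\ge0$ and a parameter sequence $\eta$. Let $\sigma$ be an automorphism of $A$ with $\sigma\eta_m=\eta_{s_im}$ for all $m$. Let $\chi$ be a Chern series with $\sigma\chi=\chi$ if $i>0$, and $\sigma\chi=\chi\,(X+\eta_{-1})/(X+\eta_0)$ if $i=0$. Put $\gamma=\eta_{i-1}-\eta_i$ and $\tilde V_q=V_q\prod_j\chi(u_j)$. Then*
$$\sigma\tilde V_q=\begin{cases}\tilde V_q+\gamma\tilde V_{s_iq}&\text{if }s_iq>q,\\ \tilde V_q&\text{otherwise.}\end{cases}$$

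*Proof.* Put $\tilde v_r=\chi v_r$. Then $\tilde v_r=(X+\eta_{r+1})\tilde v_{r+1}$, and
$$\Delta\tilde V_q=\operatorname{Alt}\Big(Z_{D(q)}\prod_j\tilde v_{q_j}(X_j)\Big).$$
The product formula for $v_r$ shows that $\sigma$ fixes $\tilde v_r$ unless $r\in\{i-1,-i-1\}$. For those $r$ we have $\eta_r-\eta_{r+1}=\gamma$, and so $\sigma\tilde v_r=\tilde v_r+\gamma\tilde v_{r+1}$.

This proves the lemma when $q$ contains no such $r$. It also proves it in type (+) with one moving entry, since then $D(s_iq)=D(q)$.

In type (0) with $r,r+1\in q$, the extra term has two variables carrying the same factor $\tilde v_{r+1}$. No other entry of $q$ has sum $-1$ with $r$, so $Z_{D(q)}$ is symmetric in these two variables. Hence $\operatorname{Alt}$ kills the extra term.

Finally, let both $i-1$ and $-i-1$ lie in $q$, with $i>0$, and call their variables $X$ and $Y$. Since $\eta_i+\gamma+\eta_{-i}=0$,
$$(\sigma-1)\big(\tilde v_{i-1}(X)\tilde v_{-i-1}(Y)\big)=\gamma\,(X+Y)\,\tilde v_i(X)\tilde v_{-i}(Y).$$
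The factor $X+Y$ is exactly the new factor of $Z_{D(s_iq)}$. ∎

Now take $\eta_m=y_{m+1}$ and $\xi_m=-x_{m+1}$ for $m\ge0$, and indicate the parameters by superscripts. For all admissible $p,q$ put
$$H_{p,q}=\psi^\eta_p(CV_q^\xi).$$
We have $e_m^\eta=\mathsf e_m(y)$ and $1/e_{m+1}^\xi=\mathsf e_{-1-m}(x)$. So by (5) and (9), the left side in Theorem 2 is $H_{p(\lambda),p(\mu)}$. The element $H_{p,q}$ is homogeneous of degree $\ell(p)-\ell(q)$. Its constant term is $\delta_{pq}$, by Proposition 6.

Apply Lemma 8 to the parameters $\xi$, with $\sigma=s_i^x$ and $\chi=c$. Here $\partial_i^x=(\sigma-1)/\gamma$, and $\psi_p^\eta$ commutes with $\sigma$. We get
$$\partial_i^xH_{p,q}=\begin{cases}H_{p,s_iq}&\text{if }s_iq>q,\\0&\text{otherwise.}\end{cases}\tag{13}$$

Since $CV_q^\xi\in\mathcal W_0$, expansion (11) gives
$$V_q^\xi=\sum_pH_{p,q}\,C^{-1}V_p^\eta.$$
The left side is fixed by $\sigma=s_i^y$. On the right, apply Lemma 8 to the parameters $\eta$ with $\chi=c^{-1}$. Comparing coefficients by Proposition 6 gives $H_{p,q}=\sigma H_{p,q}$ unless $s_ip<p$. If $s_ip<p$, it gives
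$$H_{p,q}=\sigma H_{p,q}+\gamma\,\sigma H_{s_ip,q},$$
and $H_{s_ip,q}$ is fixed by $\sigma$ by the previous case. Here $\partial_i^y=(1-\sigma)/\gamma$, so
$$\partial_i^yH_{p,q}=\begin{cases}H_{s_ip,q}&\text{if }s_ip<p,\\0&\text{otherwise.}\end{cases}\tag{14}$$

### 5.3. Conclusion

Let $J_{p,q}$ be the sum of $\mathfrak C_w$ over all $w$ with $q\xrightarrow{w}p$. By (12), applied with $N$ large, this sum has at most one term.

The elements $J_{p,q}$ also satisfy (13). Suppose $q\xrightarrow{w}p$ and $\ell(ws_i)<\ell(w)$. Then $ws_i$ carries $s_iq$ to $p$ and has length $\ell(p)-\ell(q)-1$. This forces $s_iq>q$ and $s_iq\xrightarrow{ws_i}p$. Conversely, suppose $s_iq>q$ and $s_iq\xrightarrow{w'}p$. Then $w's_i$ carries $q$ to $p$, so it has length $\ell(w')+1$, and $q\xrightarrow{w's_i}p$. The same argument with left multiplication proves (14) for $J$.

We prove $H_{p,q}=J_{p,q}$ by induction on the degree $\ell(p)-\ell(q)$. In degree at most $0$, both equal $\delta_{pq}$. In positive degree, (13), (14) and the induction hypothesis show that the difference is killed by all $\partial_i^x$ and $\partial_i^y$. It is therefore a constant of positive degree, and so is zero. Theorem 2 now follows from (12) and Lemma 5(a). ∎

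## 6. Limits of the results

**The condition on $c$ in (B) is necessary.** Take $n\ge2$, $k=0$ and $\beta=(0,\emptyset,1)$, so that $P_\beta=1$. The functionals $\phi_\alpha$ separate the elements of $\mathcal S$, by the leading exponent argument of Lemma 4. So if (3) holds for all $\alpha$, then $C$ is a convergent combination of elements $P_\lambda\in\mathcal W_l$. This forces $c$ to have level $\le l$.

**The theta duality does not extend to general $t$.** Keep the theta labels, with $z=\eta=0$ and $k=2$, but let $t$ be arbitrary. For $\lambda=(5,4,2)$ and $\mu=(6,5,0)$, the only monomials contributing to $\langle\lambda|1|\mu\rangle$ are $R_{13}R_{23}$ and $R_{12}R_{23}^2$. They give $t^2(1+t)$. Over a domain, the duality therefore requires $t=0$ or $t=-1$.

**Type D.** Tamvakis also asks the analogous question for eta polynomials. It is not treated here.
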